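\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\mods}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pd}{pdim}
\DeclareMathOperator{\id}{idim}
\DeclareMathOperator{\gl}{gldim}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\wide}{wide}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Ll}{\mathbf{L}\lambda}
\newcommand{\Rr}{\mathbf{R}\rho}

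\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Exceptional sequences and symmetric Cartan matrices]{Exceptional and $\tau$-exceptional sequences for algebras with symmetric Cartan matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an algebra of global dimension at most two with symmetric Cartan matrix and $n$ simple modules. It is proved that $A$ has exactly $n!$ complete exceptional sequences of modules, that all of them are $\tau$-exceptional, and that they correspond to the ordered tilting modules with quasi-hereditary endomorphism algebra. This extends a theorem of Kaipel on the Auslander algebra of $K[x]/(x^t)$. The algebras whose complete exceptional sequences are all $\tau$-exceptional are determined among quasi-hereditary algebras with symmetric Cartan matrix, and among Auslander algebras. Over an arbitrary finite dimensional algebra, necessary and sufficient conditions are given for a complete exceptional sequence to be $\tau$-exceptional and for its two mutations to agree.
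\end{abstract}

\maketitle

\section{Introduction}

A full exceptional sequence cuts a triangulated category into copies of the derived category of a field, and mutation produces new such sequences from old ones \cite{Bondal}. For a hereditary algebra the whole theory takes place in the module category \cite{CB}. Beyond this case, the main source of exceptional sequences of modules is the theory of quasi-hereditary algebras, whose standard and costandard modules each form one, see \cite{DR,Krause,BB}. A different extension of the hereditary theory is given by the $\tau$-exceptional sequences of Buan and Marsh \cite{BM}. They are built from $\tau$-tilting theory \cite{AIR}, exist over every finite dimensional algebra and have a mutation of their own \cite{BHM}.

Over a hereditary algebra the two notions agree, and so do their mutations \cite{BM,BHM}. In general neither notion implies the other. Kaipel \cite{Kaipel} compared them for the Auslander algebra $\A_t$ of $K[x]/(x^t)$, where $K$ is an algebraically closed field. He proved that all complete exceptional sequences in $\mods\A_t$ are $\tau$-exceptional, that the map $\Phi$ of Mendoza and Treffinger \cite{MT} matches them with the basic tilting modules, and that the two mutations agree as long as the classical one stays in $\mods \A_t$. His proof rests on the classifications of tilting modules \cite{BHRR} and of complete exceptional sequences \cite{HP} over $\A_t$, which both give the number $t!$.

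The first main theorem shows that two features of $\A_t$ account for these results: its global dimension is at most two, and its Cartan matrix $(\min(i,j))_{i,j}$ is symmetric. An ordered decomposition $T=T_n\oplus\dots\oplus T_1$ of a basic tilting module into indecomposables is called \emph{quasi-hereditary} if $\End(T)$ is quasi-hereditary for this order.

\begin{theorem}[Theorems \ref{thm:sym}, \ref{thm:count} and \ref{thm:tilt}]\label{thm:A}
Let $A$ be a finite dimensional $K$-algebra with $n$ simple modules, symmetric Cartan matrix and $\gl A\le 2$. Then all complete exceptional sequences in $\mods A$ are $\tau$-exceptional, there are exactly $n!$ of them, and $\Phi$ restricts to a bijection
\[
\left\{\begin{array}{c}\text{quasi-hereditary decompositions}\\ \text{of basic tilting $A$-modules}\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\text{complete exceptional}\\ \text{sequences in $\mods A$}\end{array}\right\}.
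\]
\end{theorem}

A basic tilting $\A_t$-module has endomorphism algebra $\A_t$ \cite[Thm.~4]{BHRR}, and therefore exactly one quasi-hereditary decomposition. Hence the case $A=\A_t$ is \cite[Thm.~1.1]{Kaipel} together with the count of \cite{HP}. Neither result is used in the proof. The hypotheses hold far more widely.

\begin{example}\label{ex:dual}
Let $\mathsf Q$ be any finite acyclic quiver. Add a reversed arrow $a^*$ for each arrow $a$, and impose the relation $ab^*=0$ whenever the arrows $a,b$ of $\mathsf Q$ have the same target. The resulting algebra $A(\mathsf Q)$ is the dual extension algebra of $K\mathsf Q$ \cite{Xi}. Exchanging $a$ and $a^*$ defines an anti-automorphism, so the Cartan matrix is symmetric. The right ideals generated by the arrows $a^*$ are projective, and those generated by the arrows $a$ have projective dimension at most one, so $\gl A(\mathsf Q)\le2$. Thus Theorem \ref{thm:A} applies. Since $K\mathsf Q$ is a quotient of $A(\mathsf Q)$, this family includes wild and $\tau$-tilting infinite algebras.
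\end{example}

The second theorem locates the exact boundary of the phenomenon in two classes of algebras containing $\A_t$. Its first part yields positive examples of arbitrarily large global dimension, see Example \ref{ex:large}.

\begin{theorem}[Theorems \ref{thm:sym}, \ref{thm:count} and \ref{thm:aus}]\label{thm:B}
Consider the property that all complete exceptional sequences in $\mods A$ are $\tau$-exceptional.
\begin{enumerate}
\item A quasi-hereditary algebra $A$ with symmetric Cartan matrix has this property if and only if its standard modules have projective dimension at most one. If $\mods A$ has a duality fixing the simple modules, this is equivalent to $\gl A\le2$.
\item The Auslander algebra $A$ of a basic representation finite algebra $R$ has this property if and only if $R$ is a product of algebras of the form $K[x]/(x^t)$.
\end{enumerate}
\end{theorem}

Both theorems are deduced from a criterion which requires no assumption on the algebra.

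\begin{theorem}[Theorem \ref{thm:crit}, simplified]\label{thm:C}
Over any finite dimensional $K$-algebra $A$, a complete exceptional sequence $(E_n,\dots,E_1)$ in $\mods A$ is $\tau$-exceptional if and only if it generates $\Dc^b(\mods A)$ and each $\thick(E_n,\dots,E_k)$ is closed under taking cohomology.
\end{theorem}

The comparison of mutations can be made in the same generality. The following contains \cite[Thm.~1.2]{Kaipel} and, for complete sequences, the hereditary case treated in \cite{BHM}. Over a $\tau$-tilting infinite algebra a $\tau$-exceptional sequence need not be mutable, so mutability is part of the conclusion.

\begin{theorem}[Theorem \ref{thm:mut}, simplified]\label{thm:D}
Over any finite dimensional $K$-algebra, let $\Ec$ and $\Fc$ be complete sequences of modules which are both exceptional and $\tau$-exceptional. If $\Fc$ is, up to shift, the classical left mutation of $\Ec$ at position $i$, then the $\tau$-exceptional sequence $\Ec$ is left mutable at position $i$ and its mutation is $\Fc$.
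\end{theorem}

Section \ref{sec:prelim} fixes notation and states the results quoted from the literature. Theorem \ref{thm:C} is proved in Section \ref{sec:crit}, along with a reduction which removes one simple module. Section \ref{sec:sym} uses this reduction to obtain Theorems \ref{thm:A} and \ref{thm:B}. Mutation is the subject of Section \ref{sec:mut}, and Section \ref{sec:ex} contains two examples.

\section{Preliminaries}\label{sec:prelim}

Let $A$ be a basic finite dimensional algebra over an algebraically closed field $K$, with primitive idempotents $e_1,\dots,e_n$. The corresponding simple, projective and injective modules are $S_i$, $P_i$ and $I_i$. Modules are finite dimensional right modules, considered up to isomorphism, and paths are composed from left to right. Write $D=\Hom_K(-,K)$ and $\Dc(A)=\Dc^b(\mods A)$. The symbols $\Gen$, $\Filt$, $\wide$ and $\thick$ denote closure under quotients of finite direct sums, closure under extensions, and the generated wide and thick subcategories. Put $\Hom^\bullet(X,Y)=\bigoplus_d\Hom(X,Y[d])[-d]$.

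\subsection{Exceptional sequences}
A sequence $\Ec=(E_m,\dots,E_1)$ in $\Dc(A)$ is \emph{exceptional} if $\Hom^\bullet(E_i,E_i)=K$ for all $i$ and $\Hom^\bullet(E_i,E_j)=0$ for $i<j$. It is \emph{complete} if $m=n$, and \emph{full} if $\thick(\Ec)=\Dc(A)$. The terms are modules unless stated otherwise.

If $E$ is exceptional and $\Hom^\bullet(E,X)$ is finite dimensional, then $\Lc_EX$ is defined by the triangle
\begin{equation}\label{eq:tri}
\Hom^\bullet(E,X)\otimes E\longrightarrow X\longrightarrow \Lc_EX\longrightarrow
\end{equation}
and satisfies $\Hom^\bullet(E,\Lc_EX)=0$. For modules $E$ and $M$ the long exact cohomology sequence gives
\begin{equation}\label{eq:coh}
H^{d-1}(\Lc_EM)\simeq\Ext^d(E,M)\otimes E\qquad\text{for } d\ge2.
\end{equation}
For a complete exceptional sequence $\Ec$ and $0\le k\le n$, set
\[
\Dc_k=\thick(E_n,\dots,E_{k+1}),\qquad
\Wc_k=\{M\in\mods A:\Hom^\bullet(E_j,M)=0\text{ for all }j\le k\}.
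\]
The category $\Dc_{k-1}$ has a semi-orthogonal decomposition into $\Dc_k$ and $\thick(E_k)$ \cite{Bondal}. Thus $\Lc_{E_k}X$ is defined and lies in $\Dc_k$ for all $X\in\Dc_{k-1}$, and $\Dc_k=\{X\in\Dc_{k-1}:\Hom^\bullet(E_k,X)=0\}$. In particular, $\Wc_k=\Dc_k\cap\mods A$ if $\Ec$ is full.

\subsection{$\tau$-exceptional sequences}
A module $M$ is \emph{$\tau$-rigid} if $\Hom(M,\tau M)=0$, and \emph{partial tilting} if $\pd M\le1$ and $\Ext^1(M,M)=0$. Such a module is \emph{$\tau$-tilting}, respectively \emph{tilting}, if it has $n$ non-isomorphic indecomposable summands. Perpendicular categories $M^\perp$ and ${}^\perp M$ refer to the vanishing of $\Hom$.

A $\tau$-rigid module $M$ gives a torsion pair $(\Gen M,M^\perp)$, whose torsion-free functor is written $f_M$. It also gives a wide subcategory $J(M)=M^\perp\cap{}^\perp\tau M$. This is equivalent to a module category, whose number of simples is $n$ minus the number of non-isomorphic indecomposable summands of $M$, see \cite{Jasso} and \cite[Sec.~2]{BHM}. A sequence $(M_m,\dots,M_1)$ of indecomposable modules is \emph{$\tau$-exceptional} if $M_1$ is $\tau$-rigid and $(M_m,\dots,M_2)$ is $\tau$-exceptional in $J(M_1)$. It is \emph{complete} if $m=n$. Iterating $J$ defines wide subcategories $J(M_k,\dots,M_1)$ of $\mods A$.

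An object $X$ of a torsion class is \emph{split projective} if every epimorphism onto $X$ from an object of that class splits. The following facts are used.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} If $\pd M\le1$, then ${}^\perp\tau M=\{N:\Ext^1(M,N)=0\}$ by the Auslander--Reiten formula. So a partial tilting module $M$ is $\tau$-rigid, and $J(M)=\{N:\Hom^\bullet(M,N)=0\}$.
\item\label{T2} For $\tau$-rigid $M$, the class ${}^\perp\tau M$ is a sincere functorially finite torsion class, and it contains the kernel of every right $\add M$-approximation \cite[Lem.~2.6, Thm.~2.10]{AIR}. Its indecomposable $\Ext$-projective objects outside $\add M$ are split projective \cite[Lem.~1.7]{BHM}.
\item\label{T3} Faithful $\tau$-tilting modules are tilting, and a $\tau$-rigid module is determined by its $g$-vector \cite[Prop.~1.4, Thm.~5.5]{AIR}. In particular, if $\gl A<\infty$, then partial tilting modules with the same class in $K_0(A)$ are isomorphic.
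\item\label{T4} A decomposition $T_m\oplus\dots\oplus T_1$ of a $\tau$-rigid module into indecomposables is \emph{TF-ordered} if $T_i\notin\Gen T_{<i}$ for all $i$, where $T_{<i}=\bigoplus_{j<i}T_j$. The assignment $\Phi(T)=(f_{T_{<m}}T_m,\dots,f_{T_1}T_2,T_1)$ is a bijection from TF-ordered $\tau$-rigid modules to $\tau$-exceptional sequences \cite[Thm.~5.1]{MT}.
\item\label{T5} Complete $\tau$-exceptional sequences which agree in all but possibly one position are equal \cite[Thm.~8]{HT}.
\end{enumerate}

\subsection{Quasi-hereditary algebras}
Let $\Delta_i$ be the largest quotient of $P_i$, and $\nabla_i$ the largest submodule of $I_i$, all of whose composition factors are among $S_i,\dots,S_n$. The algebra $A$, with its numbering, is \emph{quasi-hereditary} if $\End(\Delta_i)=K$ for all $i$ and $A\in\Filt(\Delta)$. With this convention $\Delta_1=P_1$ and $\Delta_n=\nabla_n=S_n$. The first two of the following facts are standard, see \cite{CPS,DR}.
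\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} Let $A$ be quasi-hereditary. Then $\gl A<\infty$, and $(\Delta_n,\dots,\Delta_1)$ and $(\nabla_1,\dots,\nabla_n)$ are full exceptional sequences, called the \emph{standard} and the \emph{costandard sequence}. The kernel of $P_i\to\Delta_i$ lies in $\Filt(\Delta_{i-1},\dots,\Delta_1)$. The algebra $A^{\mathrm{op}}$ is quasi-hereditary with standard modules $D\nabla_i$. A module $M$ lies in $\Filt(\Delta)$ if and only if $\Ext^1(M,\nabla_i)=0$ for all $i$.
\item\label{Q2} If $A$ is quasi-hereditary and $e=1-e_n$, then $eAe$ is quasi-hereditary, with standard modules $\Delta_i'=\Delta_ie$ and costandard modules $\nabla_i'=\nabla_ie$ for $i<n$.
\item\label{Q3} If $\gl A\le2$, then for a suitable numbering $A$ is quasi-hereditary with $\pd\Delta_i\le1$ for all $i$. This is \cite[Thm.~4.1]{Tsu}, which builds on work of Dlab--Ringel and Iyama.
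\item\label{Q4} For an exceptional sequence $\Ec$ of modules, there are indecomposable modules $Q_i$ and exact sequences $0\to N_i\to Q_i\to E_i\to0$ with $N_i\in\Filt(E_{i-1},\dots,E_1)$ and $\Ext^1(Q_i,\Filt(\Ec))=0$. The algebra $\End(\bigoplus_iQ_i)$ is quasi-hereditary for this numbering. This is the standardisation theorem \cite[Sec.~3]{DR}.
\end{enumerate}

\section{Comparing the two kinds of sequences}\label{sec:crit}

\subsection{A criterion for arbitrary algebras}
Complete exceptional sequences are not assumed to be full. For those which are $\tau$-exceptional, fullness will come from the next lemma.

\begin{lemma}\label{lem:full}
If $E$ is $\tau$-rigid and $\End(E)=K$, then $\mods A\subseteq\thick(E,J(E))$.
\end{lemma}
\begin{proof}
Let $M\in{}^\perp\tau E$ and consider the evaluation map $\Hom(E,M)\otimes E\to M$. Its cokernel $f_EM$ lies in $J(E)$. Applying $\Hom(E,-)$ turns the map into a bijection, so its kernel lies in $E^\perp$, and hence in $J(E)$ by \ref{T2}. Thus ${}^\perp\tau E\subseteq\thick(E,J(E))$. The class ${}^\perp\tau E$ is sincere and closed under quotients, so each simple module $S$ embeds in one of its objects $M$. Both $M$ and $M/S$ lie in $\thick(E,J(E))$, and therefore so does $S$.
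\end{proof}

A thick subcategory of $\Dc(A)$ is \emph{closed under cohomology} if it contains all cohomology modules of its objects. The modules in it then form a wide subcategory, since the kernel and cokernel of a morphism are the cohomology modules of its cone.

\begin{lemma}\label{lem:step}
Let $\Ec$ be a complete and full exceptional sequence, and assume that $\Dc_{k-1}$ is closed under cohomology. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\Dc_k$ is closed under cohomology;
\item $\Ext^d_A(E_k,\Wc_{k-1})=0$ for all $d\ge2$;
\item $E_k\notin\wide(E_n,\dots,E_{k+1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (a). For $M\in\Wc_{k-1}$, the cohomology modules of $\Lc_{E_k}M$ lie in $\Dc_k$, which does not contain $E_k$. So \eqref{eq:coh} gives (b). Moreover, $\Wc_k$ is wide and contains $E_n,\dots,E_{k+1}$ but not $E_k$. This gives (c).

Assume (b) and let $X\in\Dc_k$. All $H^q(X)$ lie in $\Wc_{k-1}$, so the spectral sequence
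\[\Ext^p(E_k,H^q(X))\Longrightarrow\Hom(E_k,X[p+q])\]
is concentrated in the columns $p=0,1$ and degenerates. Its limit is zero. Hence $\Hom^\bullet(E_k,H^q(X))=0$ for all $q$, which proves (a).

Assume (c). Let $\mathcal C$ be the thick subcategory of complexes with cohomology in $\wide(E_n,\dots,E_{k+1})$. Then $\Dc_k\subseteq\mathcal C\subseteq\Dc_{k-1}$, because $\Wc_{k-1}$ is wide. For $X\in\mathcal C$, the triangle \eqref{eq:tri} shows that $\Hom^\bullet(E_k,X)\otimes E_k\in\mathcal C$. Since $E_k\notin\mathcal C$, this forces $\Hom^\bullet(E_k,X)=0$. Therefore $\Dc_k=\mathcal C$, and (a) holds.
\end{proof}

\begin{theorem}\label{thm:crit}
For a complete exceptional sequence $\Ec$ in $\mods A$, the following are equivalent:
\begin{enumerate}
\item $\Ec$ is $\tau$-exceptional;
\item $\Ec$ is full and $E_k\notin\wide(E_n,\dots,E_{k+1})$ for all $k$;
\item $\Ec$ is full and every $\Dc_k$ is closed under cohomology;
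\item $\Ext^d_A(E_k,\Wc_{k-1})=0$ for all $k$ and all $d\ge2$.
\end{enumerate}
In this case $J(E_k,\dots,E_1)=\Wc_k$, and $E_k$ has projective dimension at most one in $\Wc_{k-1}$. In particular $\pd E_1\le1$.
\end{theorem}
\begin{proof}
Assume (1) and write $J_k=J(E_k,\dots,E_1)$, so that $J_0=\mods A$ and $J_n=0$. Exact sequences in $J_{k-1}$ are exact in $\mods A$. Thus Lemma \ref{lem:full}, applied in $J_{k-1}$, gives $J_{k-1}\subseteq\thick(E_k,J_k)$ in $\Dc(A)$. It follows that $\Ec$ is full. The wide subcategory $J_k$ contains $E_n,\dots,E_{k+1}$ but not $E_k$, so (2) holds.

The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) follow from Lemma \ref{lem:step} by induction on $k$.

Assume (4). Suppose that $(E_{k-1},\dots,E_1)$ is $\tau$-exceptional with $J(E_{k-1},\dots,E_1)=\Wc_{k-1}$, which is trivially true for $k=1$. Then $\Wc_{k-1}$ is a module category containing $E_k$, and its groups $\Hom$ and $\Ext^1$ are those of $\mods A$. By (4), the functor $\Ext^1(E_k,-)$ is right exact on $\Wc_{k-1}$. So $E_k$ has projective dimension at most one there, and is partial tilting. By \ref{T1}, the sequence $(E_k,\dots,E_1)$ is $\tau$-exceptional and
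\[J(E_k,\dots,E_1)=\{M\in\Wc_{k-1}:\Hom(E_k,M)=0=\Ext^1(E_k,M)\}.\]
By (4) again, this equals $\Wc_k$. Induction proves (1) and the final assertions.
\end{proof}

\subsection{Removing a simple module}\label{sec:red}
Assume that $S=S_n$ is exceptional. Put $e=1-e_n$ and $A'=eAe$, and assume that $A$ and $A'$ have finite global dimension. All of this holds if $A$ is quasi-hereditary. The exact functor $q=(-)e\colon\mods A\to\mods A'$ has kernel $\add S$, left adjoint $\lambda=-\otimes_{A'}eA$ and right adjoint $\rho=\Hom_{A'}(Ae,-)$.

These functors induce the usual recollement. The derived functors $\Ll,\Rr\colon\Dc(A')\to\Dc(A)$ are fully faithful, and composing either with $q$ gives the identity of $\Dc(A')$. The kernel of $q$ on $\Dc(A)$ is $\thick(S)$, and
\[\im\Ll=\{X:\Hom^\bullet(X,S)=0\},\qquad \im\Rr=\{X:\Hom^\bullet(S,X)=0\}.\]
In particular,
\begin{equation}\label{eq:LS}
\Rr(qX)\simeq\Lc_SX\qquad\text{for all }X\in\Dc(A).
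\end{equation}
For a sequence $\Ec'=(E'_{n-1},\dots,E'_1)$ in $\Dc(A')$ and $1\le k\le n$, define
\[G_k(\Ec')=(\Rr E'_{n-1},\dots,\Rr E'_k,\ S,\ \Ll E'_{k-1},\dots,\Ll E'_1).\]
This way of producing exceptional sequences from a recollement is known, see \cite[Sec.~2]{Kalck}. Induction by removing a simple module of projective dimension at most one goes back to \cite{Zach}.

\begin{lemma}\label{lem:red}
In the situation above, the following hold.
\begin{enumerate}
\item The map $G_k$ is a bijection from complete exceptional sequences in $\Dc(A')$ to complete exceptional sequences $\Ec$ in $\Dc(A)$ with $E_k=S$. Its inverse $\Ec\mapsto q\Ec$ deletes $S$ and applies $q$ to the other terms, so it preserves sequences of modules.
\item The functor $\rho$ is exact if and only if $\pd S\le1$. The functor $\lambda$ is exact if and only if $\id S\le1$.
\item Let $\pd S\le1$, and let $\Ec$ be a complete exceptional sequence in $\mods A$ containing $S$. Then $\Ec$ is $\tau$-exceptional if and only if $q\Ec$ is.
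\end{enumerate}
\end{lemma}
\begin{proof}
(1) This follows from full faithfulness, the description of the two images, and the isomorphism $\Hom^\bullet(\Ll X,\Rr Y)\simeq\Hom^\bullet(X,Y)$.

(2) By \eqref{eq:coh} and \eqref{eq:LS}, $R^{d-1}\rho(qM)\simeq\Ext^d(S,M)\otimes S$ for all $M\in\mods A$ and $d\ge2$. Every $A'$-module is of the form $qM$, so the first claim follows. The second is dual.

(3) Let $E_k=S$, and let $\Dc_j'$ be the thick subcategories attached to $q\Ec$. For $j\ge k$ one has $\Dc_j=\Rr(\Dc'_{j-1})$. For $j<k$ the category $\Dc_j$ contains $S$, so \eqref{eq:tri} and \eqref{eq:LS} give $\Dc_j=q^{-1}(\Dc_j')$. Taking $j=0$ shows that $\Ec$ is full if and only if $q\Ec$ is. Both $q$ and $\Rr$ commute with cohomology, and $q\Rr$ is the identity. Hence $\Dc_j$ is closed under cohomology if and only if the corresponding category $\Dc'_{j-1}$ or $\Dc_j'$ is. Now apply Theorem \ref{thm:crit}.
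\end{proof}

Let $A$ be quasi-hereditary. By \ref{Q2} and Lemma \ref{lem:red}(1), $\Delta_i\simeq\Ll\Delta_i'$ and $\nabla_i\simeq\Rr\nabla_i'$ for $i<n$. Thus $\Ext^d_A(\Delta_i,M)\simeq\Ext^d_{A'}(\Delta'_i,qM)$ for all $d$ and $M$, and dually. It follows that
\begin{equation}\label{eq:pd}
\pd\Delta_i=\pd\Delta_i'\quad\text{and}\quad\id\nabla_i=\id\nabla_i'\qquad\text{for }i<n.
\end{equation}

\section{Algebras with symmetric Cartan matrix}\label{sec:sym}

Until Subsection \ref{sec:aus}, let $A$ be quasi-hereditary with symmetric Cartan matrix $(\dim e_iAe_j)_{i,j}$. By \ref{Q3}, this covers the algebras of Theorem \ref{thm:A}. The notation of Subsection \ref{sec:red} remains in force. The algebra $A'$ satisfies the same assumptions, which allows induction on $n$. The case $n=1$, where $A=K$, is always trivial.

\subsection{Complete exceptional sequences}
The Euler form $\chi(M,N)=\sum_d(-1)^d\dim\Ext^d(M,N)$ on $K_0(A)$ is symmetric, because its Gram matrix in the basis $[P_1],\dots,[P_n]$ is the Cartan matrix. For $\A_t$, this form was used in \cite{HP} to find the dimension vectors of the exceptional modules. The same idea gives the following.

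\begin{lemma}\label{lem:perm}
For each complete exceptional sequence $\Ec$ in $\mods A$, there is a permutation $\sigma\in\mathfrak S_n$ with $[E_i]=[\Delta_{\sigma(i)}]$ for all $i$. Moreover $E_k=S$ for $k=\sigma^{-1}(n)$, and $\Ec$ is determined by $\sigma$.
\end{lemma}
\begin{proof}
By symmetry, the classes of the terms of any exceptional sequence are orthonormal for $\chi$. In particular, the $[\Delta_j]$ form an orthonormal $\mathbb Z$-basis of $K_0(A)$, and the only classes of norm one are the $\pm[\Delta_j]$. A module cannot have class $-[\Delta_j]$, so $\sigma$ exists. The only module of class $[\Delta_n]=[S]$ is $S$. The permutation of $q\Ec$ is obtained by deleting $n$ from $(\sigma(n),\dots,\sigma(1))$. By induction $\sigma$ determines $q\Ec$, and hence $\Ec=G_k(q\Ec)$.
\end{proof}

\begin{theorem}\label{thm:sym}
The following are equivalent:
\begin{enumerate}
\item all complete exceptional sequences in $\mods A$ are $\tau$-exceptional;
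\item the costandard sequence is $\tau$-exceptional;
\item $\pd\Delta_i\le1$ for all $i$.
\end{enumerate}
In this case, $\Phi^{-1}(\Ec)$ is a tilting module for every complete exceptional sequence $\Ec$.
\end{theorem}
\begin{proof}
Use induction on $n$. Clearly (1) implies (2). Assume (2). The costandard sequence ends in $S=\Delta_n$, so $\pd S\le1$ by Theorem \ref{thm:crit}. By Lemma \ref{lem:red}(3), the costandard sequence of $A'$ is $\tau$-exceptional. Induction and \eqref{eq:pd} now give (3).

Assume (3) and let $\Ec$ be a complete exceptional sequence. It contains $S$ by Lemma \ref{lem:perm}. By \eqref{eq:pd} and induction, $q\Ec$ is $\tau$-exceptional. Since $\pd S\le1$, so is $\Ec$ by Lemma \ref{lem:red}(3). This proves (1).

For the last assertion, it is first shown by induction that a torsion class $\Tc$ containing $\Ec$ contains every $\nabla_i$. As $\rho$ is exact, $\Tc'=\{N\in\mods A':\rho N\in\Tc\}$ is a torsion class. The unit $E_j\to\rho qE_j$ has cokernel in $\add S\subseteq\Tc$, so $\Tc'$ contains $q\Ec$. By induction $\nabla_i=\rho\nabla_i'\in\Tc$ for $i<n$, and also $\nabla_n=S\in\Tc$. Now let $T=\Phi^{-1}(\Ec)$ and $\Tc=\Gen T$. Then $DA\in\Filt(\nabla)\subseteq\Gen T$, so $T$ is faithful. It is tilting by \ref{T3}.
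\end{proof}

\begin{theorem}\label{thm:count}
There are at most $n!$ complete exceptional sequences in $\mods A$, and the following are equivalent:
\begin{enumerate}
\item $\gl A\le2$;
\item $\pd\Delta_i\le1$ and $\id\nabla_i\le1$ for all $i$;
\item there are exactly $n!$ complete exceptional sequences in $\mods A$.
\end{enumerate}
\end{theorem}
\begin{proof}
The bound follows from Lemma \ref{lem:perm}.

Assume (1). By \ref{Q3}, condition (3) of Theorem \ref{thm:sym} holds for some quasi-hereditary numbering. Condition (1) of that theorem does not involve the numbering, so $\pd\Delta_i\le1$ for the given numbering as well. The same argument for $A^{\mathrm{op}}$ completes the proof of (2). Conversely, assume (2). Any module $M$ satisfies $\Ext^1(\Omega M,\nabla_i)\simeq\Ext^2(M,\nabla_i)=0$ for all $i$. Hence $\Omega M\in\Filt(\Delta)$, so $\pd\Omega M\le1$ and (1) holds.

The equivalence of (2) and (3) is proved by induction on $n$. By Lemmas \ref{lem:red}(1) and \ref{lem:perm}, condition (3) says that $\mods A'$ has $(n-1)!$ complete exceptional sequences $\Ec'$ and that every $G_k(\Ec')$ consists of modules. If (2) holds, then it holds for $A'$ by \eqref{eq:pd}, and $\lambda$ and $\rho$ are exact by Lemma \ref{lem:red}(2). This gives (3).

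If (3) holds, then induction and \eqref{eq:pd} give (2) for $i<n$. Applying $G_1$ to the standard sequence of $A'$ shows that $R^d\rho$ vanishes on $\Filt(\Delta')$, and thus on projective modules, for all $d>0$. Hence $R^d\rho(N)\simeq R^{d+1}\rho(\Omega N)$ for all $N$ and $d>0$. Since $\gl A'<\infty$, the functor $\rho$ is exact, that is, $\pd S\le1$. Dually, applying $G_n$ to the costandard sequence of $A'$ gives $\id S\le1$.
\end{proof}

A duality of $\mods A$ fixing the simple modules exchanges $P_i$ with $I_i$ and $\Delta_i$ with $\nabla_i$. It therefore forces the Cartan matrix to be symmetric and gives $\pd\Delta_i=\id\nabla_i$. So the two theorems above prove Theorem \ref{thm:B}(1).

\subsection{Tilting modules}
It remains to identify which ordered tilting modules occur. The proof does not count tilting modules, and it allows nonzero groups $\Ext^2$ between the terms of a sequence. Such groups vanish over $\A_t$, but not in general, see Example \ref{ex:hex}.

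\begin{theorem}\label{thm:tilt}
If $\gl A\le2$, then $\Phi$ restricts to a bijection from the quasi-hereditary decompositions of basic tilting modules to the complete exceptional sequences in $\mods A$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:count}, \eqref{eq:pd} and Lemma \ref{lem:red}(2), one has $\pd S\le1$ and $\gl A'\le2$, and both $\lambda$ and $\rho$ are exact. Let $\Ec$ be a complete exceptional sequence, and let $Q=Q_n\oplus\dots\oplus Q_1$ be as in \ref{Q4}.

\smallskip
\emph{Step 1: $\pd Q\le1$.} The following observation is used twice.
\begin{itemize}
\item[$(*)$] Let $0\to X\to Y\to Z\to0$ be exact and let $p\colon M_0\to X$ be an epimorphism, where $\pd Z\le1$ and $\pd M_0\le1$. Then there is an epimorphism $M\to Y$ with kernel $\ker p$ and $\pd M\le1$.
\end{itemize}
Indeed, $\Ext^1(Z,p)$ is surjective, so $Y$ is the pushout along $p$ of an extension $0\to M_0\to M\to Z\to0$.

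Call a module \emph{covered} if it has the form $M/N$ with $\pd M\le1$ and $N\in\Filt(\Ec)$. Covered modules are closed under extensions. To see this, let $0\to X\to Y\to M/N\to0$ be exact with covered end terms, pull the sequence back along $M\to M/N$, and apply $(*)$. So if every $E_j$ is covered, then $Q$ is covered, say $Q=M/N$. As $\Ext^1(Q,N)=0$, the module $Q$ is then a summand of $M$. It therefore suffices to show that each $E_j$ is covered.

Let $E_k=S$, which is covered, and write $q\Ec=(E'_{n-1},\dots,E'_1)$. By induction on $n$, the sequences $0\to N'_j\to Q'_j\to E'_j\to0$ of \ref{Q4} for $q\Ec$ satisfy $\pd Q'_j\le1$. The functor $\lambda$ is exact and preserves projectives, so $\pd\lambda Q_j'\le1$. For $j<k$, applying $\lambda$ to this sequence shows that $E_j=\lambda E_j'$ is covered.

Now let $j\ge k$ and consider $E_{j+1}=\rho E_j'$. Since $\Ext^1(E'_a,E'_b)=0$ for $a<b$, a filtration of $N'_j$ can be rearranged so that the factors with smaller index are at the bottom. This gives a submodule $U\subseteq N_j'$ with
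\[U\in\Filt(E'_{k-1},\dots,E'_1),\qquad N'_j/U\in\Filt(E'_{j-1},\dots,E'_k).\]
Thus $\lambda U$ and $\rho(N_j'/U)$ lie in $\Filt(\Ec)$. Put $V=Q_j'/U$. The canonical map $\lambda V\to\rho V$ becomes invertible under $q$, so its kernel and cokernel lie in $\add S$. The composite
\[g\colon\lambda Q'_j\twoheadrightarrow\lambda V\longrightarrow\rho V\]
therefore has kernel in $\Filt(\Ec)$ and cokernel in $\add S$. By $(*)$, applied to $\im g\subseteq\rho V$, the module $\rho V$ is covered. So is its quotient $\rho V/\rho(N_j'/U)\simeq E_{j+1}$.

\smallskip
\emph{Step 2: $\Phi(Q)=\Ec$.} By Step 1 and \ref{Q4}, the module $Q$ is partial tilting. The torsion class $\Gen Q_{<i}$ contains $E_1,\dots,E_{i-1}$, and hence $N_i$. Also $\Hom(Q_{<i},E_i)=0$, because $Q_{<i}\in\Filt(E_{i-1},\dots,E_1)$. Thus $f_{Q_{<i}}Q_i\simeq E_i\ne0$. So $Q$ is a TF-ordered basic tilting module with $\Phi(Q)=\Ec$, and its decomposition is quasi-hereditary by \ref{Q4}.

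\smallskip
\emph{Step 3: every quasi-hereditary decomposition $T=T_n\oplus\dots\oplus T_1$ arises in this way.} Let $Y=f_T\nabla_j$. Since $\gl A\le2$ and $\id\nabla_j\le1$, the quotient $Y$ also satisfies $\id Y\le1$. Therefore
\[\dim\Hom(DA,Y)\ge\chi(DA,Y)=\chi(Y,DA)=\dim Y.\]
The left-hand side is zero, because $DA\in\Gen T$ and $Y\in T^\perp$. Hence $\nabla_j\in\Gen T$ for all $j$.

Let $\Lambda=\End(T)$. The equivalence $F=\mathbf R\Hom(T,-)\colon\Dc(A)\to\Dc(\Lambda)$ preserves Euler forms, so $\Lambda$ has symmetric Cartan matrix. It sends $\Gen T$ into $\mods\Lambda$, so $(F\nabla_1,\dots,F\nabla_n)$ is a complete exceptional sequence of $\Lambda$-modules. By Lemma \ref{lem:perm}, for both $A$ and $\Lambda$, the functor $F$ maps the set of classes of standard $A$-modules onto the set of classes of the standard $\Lambda$-modules $\Delta^\Lambda_i$. By Theorem \ref{thm:count}, every permutation occurs in Lemma \ref{lem:perm}. So there is a complete exceptional sequence $\Ec$ in $\mods A$ with $[FE_i]=[\Delta_i^\Lambda]$ for all $i$.

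Let $Q$ be the module attached to this $\Ec$. By \ref{Q1} for $\Lambda$ and by \ref{Q4}, both $[T_i]$ and $[Q_i]$ lie in $[E_i]+\sum_{j<i}\mathbb Z[E_j]$. Suppose that $T_j\simeq Q_j$ for all $j<i$. Then $[T_i]-[Q_i]\in\sum_{j<i}\mathbb Z[T_j]$, so $[T_i\oplus X]=[Q_i\oplus X']$ for some $X,X'\in\add T_{<i}$. Both modules are partial tilting, so they are isomorphic by \ref{T3}. Since $T_i\notin\add T_{<i}$, it follows that $T_i\simeq Q_i$. Hence $T\simeq Q$ as ordered modules. As $\Phi$ is injective, the proof is complete.
\end{proof}

\subsection{Auslander algebras}\label{sec:aus}
The standing assumption on $A$ is now dropped. Let $\Gamma=K(1\xrightarrow{a}2\xrightarrow{b}3)/\langle ab\rangle$, the Auslander algebra of $K(\bullet\to\bullet)$. As observed in \cite[Sec.~3]{Kaipel}, the complete exceptional sequence $(P_2,P_1,S_1)$ over $\Gamma$ is not $\tau$-exceptional. In terms of Theorem \ref{thm:crit}, the obstruction is $\pd S_1=2$. Such a failure is the rule among Auslander algebras.

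\begin{theorem}\label{thm:aus}
Let $A$ be the Auslander algebra of a basic representation finite algebra $R$. Then all complete exceptional sequences in $\mods A$ are $\tau$-exceptional if and only if $R$ is a product of algebras of the form $K[x]/(x^t)$.
\end{theorem}
\begin{proof}
Recall that $\gl A\le2$. If $R$ is such a product, then the Cartan matrix of $A$ is symmetric and Theorem \ref{thm:A} applies.

For the converse, it must be shown that the quiver of $R$ has at most one loop at each vertex and no other arrows. Use induction on the number $n$ of indecomposable $R$-modules. The semisimple case is clear. Otherwise choose a non-simple indecomposable injective $R$-module $Y$, and let $S=S_n$ be the corresponding simple $A$-module. The minimal left almost split map $Y\to Y/\soc Y$ is a nonzero epimorphism, so $\id S=1$. The injective module $I_n/S$ has no summand $I_n$. Hence $S$ is exceptional and $qI_n\simeq q(I_n/S)$ is injective. So $q$ preserves injectives, $\gl A'\le2$, and Subsection \ref{sec:red} applies.

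By the dual of \ref{Q3}, there is a complete exceptional sequence $\Ec'$ in $\mods A'$ whose terms $N$ satisfy $\id N\le1$. Then $R^1\rho(N)$ is the cokernel of a map between injective $A$-modules, so it is injective because $\gl A\le2$. It also lies in $\add S$, and $S$ is not injective. Thus $R^1\rho(N)=0$, and $G_1(\Ec')$ consists of modules. By assumption this sequence is $\tau$-exceptional, so $\pd S\le1$ by Theorem \ref{thm:crit}. It follows that $Y$ is projective, since an almost split sequence ending in $Y$ would give $\pd S=2$.

Now $\rho$ is exact, so $G_1$ sends every complete exceptional sequence in $\mods A'$ to one in $\mods A$. By Lemma \ref{lem:red}(3), all complete exceptional sequences in $\mods A'$ are $\tau$-exceptional. Regard $Y$ as a summand of $R$. By the rejection lemma \cite{DK}, $\soc Y$ is a two-sided ideal, and the indecomposable modules over $R'=R/\soc Y$ are the indecomposable $R$-modules other than $Y$. Thus $A'$ is the Auslander algebra of $R'$, and by induction the quiver of $R'$ has the required form.

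If $\soc Y\subseteq\rad^2R$, then $R$ and $R'$ have the same quiver. Otherwise $Y$ has length two, and the quiver of $R$ has one additional arrow $i\to j$, where $i$ and $j$ correspond to the top and the socle of $Y$. As $Y$ is projective and injective, this is the only arrow starting at $i$ and the only arrow ending at $j$. If $i=j$, the quiver of $R$ has the required form. If $i\ne j$, then $K(i\to j)$ is a block of $R$, and $\Gamma$ is a block of $A$. Extending $(P_2,P_1,S_1)$ on the left by complete exceptional sequences of the other blocks then contradicts the assumption.
\end{proof}

\section{Comparing the two kinds of mutation}\label{sec:mut}

In this section $A$ is arbitrary. As in \cite{Kaipel}, the classical left mutation at a position $i\in\{2,\dots,n\}$ is denoted by
\[\psi_i(\Ec)=(E_n,\dots,E_{i+1},\Lc_{E_i}E_{i-1},E_i,E_{i-2},\dots,E_1).\]

The left mutation $\varphi(B,C)$ of a $\tau$-exceptional pair $(B,C)=\Phi(U\oplus C)$ is defined in \cite[Def.~3.11, Sec.~4]{BHM}. Only its right-hand term $Y$ is needed here. There are three cases.
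\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} If $C$ is projective, then the pair is left mutable and $Y=B$.
\item\label{M2} If $C$ is not $\Ext$-projective in ${}^\perp\tau U$, then the pair is left mutable and $Y=U$.
\item\label{M3} Otherwise the pair is called \emph{left irregular}. It is left mutable precisely when the smallest torsion class containing $J(U\oplus C)$ is functorially finite. In that case, let $Z$ be the sum of the indecomposable $\Ext$-projectives of this class which are not split projective. Then $Y$ is obtained from $Z$ by deleting the summands which are split projective in $\Gen Z$.
\end{enumerate}
For a complete $\tau$-exceptional sequence $(M_n,\dots,M_1)$, the operation $\varphi_i$ mutates the pair $(M_i,M_{i-1})$ inside $J(M_{i-2},\dots,M_1)$, provided that it is left mutable there. The result is again a complete $\tau$-exceptional sequence \cite{BHM}.

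\begin{proposition}\label{prop:pair}
Let $(B,C)$ be an exceptional pair of modules with $\pd B\le1$ and $\pd C\le1$. Then $(B,C)$ is a left mutable $\tau$-exceptional pair, and the right-hand term of $\varphi(B,C)$ is $B$.
\end{proposition}
\begin{proof}
Let $m=\dim\Ext^1(B,C)$ and form the universal extensions
\[0\to C^m\to U\to B\to0,\qquad 0\to C\to V\to B^m\to0.\]
Their connecting maps $\Hom(C^m,C)\to\Ext^1(B,C)$ and $\Hom(B,B^m)\to\Ext^1(B,C)$ are bijective. The long exact sequences give $\Ext^1(U\oplus C,B\oplus C)=0$ and $\Ext^1(B\oplus C,V\oplus B)=0$. Hence $U\oplus C$ and $Z=V\oplus B$ are partial tilting. Both generate $\thick(B,C)$, so $J(U\oplus C)=J(Z)$ by \ref{T1}.

Since $\Hom(C,B)=0$, the two sequences are the canonical sequences for the torsion pair $(\Gen C,C^\perp)$, and they decompose along any decomposition of their middle terms. If $U$ were decomposable, a nonzero summand of $C^m$ would split off from $U$. If $V$ were decomposable, a nonzero summand of $B^m$ would lift to $V$. Either would contradict the injectivity of the connecting maps. So $U$ and $V$ are indecomposable, and $(B,C)=\Phi(U\oplus C)$ is $\tau$-exceptional.

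If $C$ is projective, then \ref{M1} gives the result. Assume from now on that it is not. Then there is a module $W$ with
\begin{equation}\label{eq:W}
\Ext^1(B,W)=0\quad\text{and}\quad\Ext^1(C,W)\ne0.
\end{equation}
Indeed, choose $W_0$ with $\Ext^1(C,W_0)\ne0$, and a universal extension $0\to W_0\to W\to B^s\to0$, so that $\Ext^1(B,W)=0$. The map $\Ext^1(C,W_0)\to\Ext^1(C,W)$ is injective because $\Hom(C,B)=0$.

If $m=0$, then $U=B$. By \eqref{eq:W} and \ref{T1}, case \ref{M2} applies and gives the result.

Let $m>0$. Since $\pd B\le1$, the functor $\Ext^1(C,-)$ is a quotient of both $\Ext^1(U,-)$ and $\Ext^1(V,-)$. In particular, $C$ is $\Ext$-projective in ${}^\perp\tau U$ and the pair is left irregular. Consider the functorially finite torsion class $\Tc={}^\perp\tau Z$. Bongartz's construction \cite[Sec.~VI.2]{ASS} gives an exact sequence
\[0\to A\to T^0\xrightarrow{p}T^1\to0\]
with $T^1\in\add Z$, such that $T=T^0\oplus T^1$ is tilting and $\Gen T=\Tc$. The $\Ext$-projectives of $\Tc$ form the category $\add T$, which contains $Z$. After cancelling summands on which $p$ is an isomorphism, it may be assumed that $p$ is a radical morphism.

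Suppose that $T^1\in\add B$. Then $\Ext^1(T^1,W)=0$, and the sequence above gives $\Ext^1(T^0,W)=0$. Hence $\Ext^1(V,W)=0$, and so $\Ext^1(C,W)=0$, contrary to \eqref{eq:W}. Thus $V$ is a summand of $T^1$. This yields radical epimorphisms
\begin{equation}\label{eq:rad}
T^0\twoheadrightarrow V\qquad\text{and}\qquad V\twoheadrightarrow B.
\end{equation}
Together with \ref{T2}, they show that $V$ and $B$ are exactly the indecomposable $\Ext$-projectives of $\Tc$ which are not split projective.

Next, it is claimed that $\Tc$ is the smallest torsion class containing $J(Z)$. Since $J(Z)\subseteq\Tc$ and $\Tc$ is closed under quotients, it suffices to show that each nonzero $N\in\Tc$ receives a nonzero map from an object of $J(Z)$. Now $\Hom(T,N)\neq0$ and $\rad\End(T)$ is nilpotent. So there are an indecomposable $X\in\add T$ and a nonzero map $g\colon X\to N$ such that $gh=0$ for every radical morphism $h$ from $\add T$ to $X$. By \eqref{eq:rad}, $X\notin\add Z$. Hence all maps $Z\to X$ are radical, and $g$ factors through $f_ZX\in Z^\perp\cap\Tc=J(Z)$. This proves the claim.

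By \ref{M3}, the pair $(B,C)$ is left mutable. In $\Gen Z=\Gen V$, the indecomposable module $V$ is split projective and $B$ is not. So the right-hand term of $\varphi(B,C)$ is $B$.
\end{proof}

The last step of the next proof, in which \ref{T5} identifies the remaining term, follows \cite[Sec.~4]{Kaipel}.

\begin{theorem}\label{thm:mut}
Let $\Ec$ be a complete exceptional sequence in $\mods A$ which is $\tau$-exceptional, and let $2\le i\le n$. Assume that $\Lc_{E_i}E_{i-1}$ is defined and is a shift of a module. Let $\Fc$ be the sequence of modules obtained from $\psi_i(\Ec)$ by undoing this shift. The following are equivalent:
\begin{enumerate}
\item $\varphi_i(\Ec)$ is defined and equals $\Fc$;
\item $\Fc$ is $\tau$-exceptional;
\item $\Ext^d_A(E_i,\Wc_{i-2})=0$ for all $d\ge2$.
\end{enumerate}
\end{theorem}
\begin{proof}
The sequence $\Fc$ is exceptional. It has the same subcategories $\Dc_k$ as $\Ec$ for all $k\ne i-1$, and the same $\Wc_{i-2}$. Its term in position $i-1$ is $E_i$. So (2) and (3) are equivalent by Theorem \ref{thm:crit} and Lemma \ref{lem:step}. Clearly (1) implies (2).

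Assume (2). Apply Theorem \ref{thm:crit} to $\Ec$ and to $\Fc$. It shows that $E_{i-1}$ and $E_i$ both have projective dimension at most one in the module category $\Wc_{i-2}=J(E_{i-2},\dots,E_1)$. This subcategory is wide, so $(E_i,E_{i-1})$ is an exceptional pair in it. By Proposition \ref{prop:pair}, the sequence $\varphi_i(\Ec)$ is defined and has $E_i$ in position $i-1$. Hence $\varphi_i(\Ec)$ and $\Fc$ agree outside position $i$, and they are equal by \ref{T5}.
\end{proof}

\begin{remark}
The conditions of Theorem \ref{thm:mut} can fail. Over $\Gamma$, the exceptional sequence $(P_2,S_1,S_2)$ has $\pd S_2=1$ and $\Wc_1=\add(P_2\oplus S_1)$, so it is $\tau$-exceptional by Theorem \ref{thm:crit}(4). Its image under $\psi_2$ is $(P_2,P_1,S_1)$, which is not.
\end{remark}

For the algebras of Theorem \ref{thm:A}, write $\Ec^\sigma$ for the complete exceptional sequence attached to $\sigma\in\mathfrak S_n$ by Lemma \ref{lem:perm} and Theorem \ref{thm:count}. Both mutations then realise the cover relations of the weak order. For $\A_t$, this is due to \cite{HP,Kaipel}.

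\begin{corollary}\label{cor:weak}
Let $A$ have symmetric Cartan matrix and $\gl A\le2$, and fix a quasi-hereditary numbering. Let $s_i$ be the transposition of $i-1$ and $i$. If $\sigma(i-1)<\sigma(i)$, then
\[\psi_i(\Ec^\sigma)=\varphi_i(\Ec^\sigma)=\Ec^{\sigma s_i}.\]
In particular, every complete exceptional sequence in $\mods A$ is reached from the standard sequence by left mutations of either kind.
\end{corollary}
\begin{proof}
Write $\Ec=\Ec^\sigma$. It is first shown by induction on $n$ that $\Lc_{E_i}E_{i-1}$ is a module. Let $k=\sigma^{-1}(n)$, and note that $k\ne i-1$. If $k=i$, then $\Lc_{E_i}E_{i-1}\simeq\rho qE_{i-1}$ by \eqref{eq:LS}. Otherwise $E_i$ and $E_{i-1}$ are the images, under the same exact functor $\lambda$ or $\rho$, of adjacent terms of $q\Ec$ with classes $[\Delta'_{\sigma(i)}]$ and $[\Delta'_{\sigma(i-1)}]$. The derived functor is fully faithful and so commutes with mutation. Hence the induction hypothesis applies.

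Since $\chi(E_i,E_{i-1})=0$, the module $\Lc_{E_i}E_{i-1}$ has class $[E_{i-1}]$. Thus $\psi_i(\Ec)=\Ec^{\sigma s_i}$ by Lemma \ref{lem:perm}. This equals $\varphi_i(\Ec)$ by Theorems \ref{thm:A} and \ref{thm:mut}.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}\label{ex:hex}
Let $A=A(\mathsf Q)$ be as in Example \ref{ex:dual}, with $\mathsf Q=(1\to3\leftarrow2)$. For $j=1,2$ one has $P_j=\begin{smallmatrix}j\\3\end{smallmatrix}$ and $I_j=\begin{smallmatrix}3\\j\end{smallmatrix}$, while $\rad P_3\simeq P_1\oplus P_2$. Here $A'=K\times K$, and $\lambda$ and $\rho$ send its simple modules to the $P_j$ and the $I_j$ respectively. The six complete exceptional sequences form the two sides of a hexagon:
\begin{align*}
&(S_3,P_2,P_1)\xrightarrow{\ 3\ }(I_2,S_3,P_1)\xrightarrow{\ 2\ }(I_2,I_1,S_3)\xrightarrow{\ 3\ }(I_1,I_2,S_3),\\
&(S_3,P_2,P_1)\xrightarrow{\ 2\ }(S_3,P_1,P_2)\xrightarrow{\ 3\ }(I_1,S_3,P_2)\xrightarrow{\ 2\ }(I_1,I_2,S_3).
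\end{align*}
By Corollary \ref{cor:weak}, an arrow labelled $i$ is both $\psi_i$ and $\varphi_i$. From $\Omega I_2\simeq P_1\oplus S_3$ one obtains $\Ext^2(I_2,P_1)\simeq\Ext^1(S_3,P_1)\simeq K$. So the vanishing of $\Ext^2$ within a complete exceptional sequence, which holds over $\A_t$ by \cite[Cor.~3.7]{HP}, fails here.
\end{example}

\begin{example}\label{ex:large}
For $n\ge2$, take the quiver with vertices $1,\dots,n$, arrows $b_i\colon i+1\to i$ for $i<n$, and arrows $a_{ij}\colon i\to j$ for all $i<j$. Let $A$ be its path algebra modulo all paths of length two which begin with some $a_{ij}$. A nonzero path from $i$ to $j$ descends to a vertex $m\le\min(i,j)$ and then, unless $m=j$, uses $a_{mj}$. So $A$ has the same Cartan matrix as $\A_n$.

With $P_0=0$, there are exact sequences $0\to P_{i-1}\to P_i\to\Delta_i\to0$, and $[\Delta_i:S_i]=1$. Hence $A$ is quasi-hereditary with $\pd\Delta_i\le1$. By Theorem \ref{thm:sym}, all complete exceptional sequences in $\mods A$ are $\tau$-exceptional and come from tilting modules. On the other hand, $\rad P_i\simeq P_{i-1}\oplus\bigoplus_{j>i}S_j$ gives $\pd S_i=n+1-i$, so $\gl A=n$. For $n\ge3$, Theorems \ref{thm:sym} and \ref{thm:count} show that the costandard sequence of $A^{\mathrm{op}}$ is not $\tau$-exceptional. The property considered in Theorem \ref{thm:B} is therefore neither left-right symmetric nor determined by the Cartan matrix.
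\end{example}

\end{document}
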